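# Twisted products of monoids without tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gray, Muhammed and Ruškuc described the structure of a twisted product $M\times_\Phi^qS$ when the twisting $\Phi$ is tight. We remove this hypothesis. For every $M$-valued cocycle on every semigroup, we determine Green's relations, Schützenberger groups, regular elements, the biordered set and stability. The Schützenberger groups are central extensions which need not split. We apply the theorem to the twisted partial Brauer and Motzkin monoids in all degrees. We also determine their idempotent-generated submonoids, solving a problem posed by the same authors.

## 1. Introduction

Throughout, $M$ is an additive commutative monoid and $\mathbb N=\{0,1,\dots\}$. A *cocycle* on a semigroup $S$ is a map $\varphi:S\times S\to M$ satisfying
$$\varphi(a,b)+\varphi(ab,c)=\varphi(a,bc)+\varphi(b,c).$$
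Write $\varphi(a,b,c)$ for the common value. The semigroup $M\times_\varphi S$ is the set $M\times S$ with product
$$(i,a)(j,b)=(i+j+\varphi(a,b),ab).$$

A *twisting* is an $\mathbb N$-valued cocycle $\Phi$ on a monoid. For $q\in M$, the *twisted product* $M\times_\Phi^qS$ is the case $\varphi=\Phi q$. The twisting is *tight* if for all $a,b$ there are $a',b'$ with $ab=a'b=ab'$ and $\Phi(a',b)=\Phi(a,b')=0$. Otherwise it is *loose*.

### Previous results

Following work on particular diagram monoids [5, 8, 9], East, Gray, Muhammed and Ruškuc [1] proved that, for tight $\Phi$, each Green relation of $M\times_\Phi^qS$ is the product of those of $M$ and $S$ (their Theorem 5.1). Under the same hypothesis they proved that the Schützenberger groups are direct products, and described stability, idempotents, biordered sets and regularity [1, §§5–7]. East and Muhammed [2, Lemma 2.3] showed that Green's equivalences are also products when $q$ is a unit. Representations of tight products are studied in [3].

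Many natural twistings are loose. Examples are the canonical twistings of the partial Brauer monoid $\mathcal{PB}_n$ and the Motzkin monoid $\mathcal M_n$, and the rank-based twistings of the partition and full transformation monoids. In [1], the Green structure of loose products is found only in examples of degree 2, by computer. The closing remark of [1] asks for the idempotent-generated submonoids of twisted $\mathcal{PB}_n$ and $\mathcal M_n$ over $\mathbb N$ and $\mathbb Z$.

### The main theorem

In $M$, write $i\le j$ if $i\in j+M$, and let $H_i=\{j:i\le j\le i\}$ be the Green class of $i$. Put
$$F_i=\{m\in M:i+m\in H_i\}.$$
Let $S_i=S\cup\{\bot\}$, where $\bot$ is a zero and, for $a,b\in S$,
$$a\circ b=\begin{cases}ab&\text{if }\varphi(a,b)\in F_i,\\ \bot&\text{otherwise.}\end{cases}$$
This is a semigroup (Lemma 2). Constructions of this kind occur as $0$-twisted partition monoids [8] and as modifications of groups by weak cocycles [12]. For a Green equivalence $\mathscr K$, let $K_a^i\subseteq S$ be the $\mathscr K$-class of $a\in S$ in $S_i$.

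At a given $i$, call $a\in S$:

- *$\mathscr R$-recurrent* if $a\in a\circ S$, and *$\mathscr L$-recurrent* if $a\in S\circ a$;
- *$\mathscr H$-recurrent* if both hold, and *$\mathscr D$-recurrent* if at least one holds;
- *$\mathscr J$-recurrent* if $a\in(a\circ S)\cup(S\circ a)\cup(S\circ a\circ S)$.

All these conditions are automatic if $S$ is a monoid and $\varphi(a,1)=\varphi(1,a)=0$.

We use the following facts about the Schützenberger group $\Gamma(H)$ of an $\mathscr H$-class $H$ [4, §2.4]. A right multiplication permutes $H$ as soon as it sends one element of $H$ into $H$. These permutations, with the identity, form $\Gamma(H)$. This group acts simply transitively on $H$, and is isomorphic to $H$ when $H$ is a group. In particular, translation gives a surjective homomorphism $F_i\to\Gamma(H_i)$, $m\mapsto\overline m$. We write $\Gamma(H_i)$ and its action additively.

**Theorem 1.** *Let $\varphi$ be any $M$-valued cocycle on any semigroup $S$, and let $T=M\times_\varphi S$.*

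**(a)** *For each Green equivalence $\mathscr K$, the $\mathscr K$-class of $(i,a)$ is $H_i\times K_a^i$ if $a$ is $\mathscr K$-recurrent at $i$. Otherwise it is $\{(i,a)\}$.*

**(b)** *Let $a$ be $\mathscr H$-recurrent at $i$. Put $A=\Gamma(H_i)$ and $G=\Gamma(H_a^i)$, and for $g\in G$ choose $u_g\in S$ inducing $g$. The Schützenberger group of the $\mathscr H$-class of $(i,a)$ is the central extension $A\times_cG$, where*
$$c(g,h)=\overline{\varphi(ag,u_h)}-\overline{\varphi(a,u_h)}.$$

**(c)** *The element $(i,a)$ is regular if and only if $H_i$ is a group and $a$ is regular in $S_i$.*

**(d)** *The idempotents of $T$ are the elements $[\varepsilon,e]=(m,e)$, where $\varepsilon\in M$ is idempotent, $e\in S$ is idempotent in $S_\varepsilon$, and $m$ is the inverse of $\varepsilon+\varphi(e,e)$ in $H_\varepsilon$. Moreover,*
$$[\varepsilon,e][\eta,f]=[\varepsilon,e]\iff \varepsilon\le\eta\ \text{ and }\ e\circ f=e\text{ in }S_\varepsilon,$$
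*and then $[\eta,f][\varepsilon,e]=[\varepsilon,fe]$. Together with its dual, this determines the biordered set.*

**(e)** *$T$ is stable if and only if every $S_i$ is stable.*

Here *stable* means that $x\mathrel{\mathscr J}xy$ implies $x\mathrel{\mathscr R}xy$, and dually.

The other new results are as follows.

- Corollary 3 gives necessary and sufficient conditions for the product decompositions of [1] and [2].
- Theorem 5 decides, for twistings, when the extension in (b) splits if $G$ is finite. It also identifies exactly which extensions of finitely generated groups by $\mathbb Z$ occur.
- Theorems 6 and 7 give the explicit structure of twisted $\mathcal{PB}_n$ and $\mathcal M_n$, with independent parameters for loops and paths.
- Theorem 10 solves the problem from [1], and Proposition 11 extends the solution to all $M$ and $q$.

## 2. Proof of Theorem 1

**Lemma 2.**

1. *We have $0\in F_i$, and $m+m'\in F_i$ if and only if $m,m'\in F_i$.*
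2. *If $i\le j$ then $F_j\subseteq F_i$. Thus $F_i$ depends only on $H_i$.*
3. *$H_i$ is a group if and only if $i\in F_i$. In that case $F_i=\{m:i\le m\}$.*
4. *$S_i$ is a semigroup.*

*Proof.* We have $m\in F_i$ exactly when $i=i+m+k$ for some $k$. This gives (1) and (2). By Green's theorem, $H_i$ is a group exactly when $2i\in H_i$. If $i\in F_i$ and $i\le m$, then $m\in F_i$ by (1). Conversely, $m\in F_i$ gives $i\le i+m\le m$. This proves (3). By (1), both bracketings of $a\circ b\circ c$ equal $abc$ if $\varphi(a,b,c)\in F_i$, and equal $\bot$ otherwise. ∎

Adjoin a new identity $I$ to $S$, and let $\varphi$ vanish whenever an argument is $I$. Put
$$X_{\mathscr R}=\{I\}\times S,\qquad X_{\mathscr L}=S\times\{I\},\qquad X_{\mathscr J}=X_{\mathscr R}\cup X_{\mathscr L}\cup(S\times S).$$
For $\mathscr K\in\{\mathscr R,\mathscr L,\mathscr J\}$ and $(i,a)\ne(j,b)$, the definition of the product gives
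$$(i,a)\le_{\mathscr K}(j,b)\iff a=sbt\text{ and }i\le j+\varphi(s,b,t)\text{ for some }(s,t)\in X_{\mathscr K}.\tag{1}$$

**Proof of (a).** First let $\mathscr K\in\{\mathscr R,\mathscr L,\mathscr J\}$. Write $b\to a$ if $a=s\circ b\circ t$ in $S_i$ for some $(s,t)\in X_{\mathscr K}$. This relation is transitive, and recurrence means $a\to a$. Hence $K_a^i=\{b:a\to b\to a\}$ if $a$ is recurrent, and $K_a^i=\{a\}$ otherwise.

Suppose that distinct elements $(i,a)$ and $(j,b)$ are $\mathscr K$-related. By (1), we have $a=sbt$ and $b=s'at'$ with
$$i\le j+\varphi(s,b,t)\le j\le i+\varphi(s',a,t')\le i.$$
So $j\in H_i$, and both cocycle values lie in $F_i=F_j$. Thus $a\to b\to a$, so $a$ is recurrent and $b\in K_a^i$.

Conversely, let $j\in H_i$ and $a\to b\to a$. The cocycle values witnessing the two arrows lie in $F_i$. Hence the displayed inequalities hold, and the two elements are $\mathscr K$-related.

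The case $\mathscr H$ follows by intersection. For $\mathscr D$, note that the union of the $\mathscr L$-classes meeting $H_i\times\{b\}$ is $H_i\times L_b^i$, whether or not $b$ is $\mathscr L$-recurrent. If $a$ is $\mathscr R$-recurrent, taking the union over $b\in R_a^i$ shows that the $\mathscr D$-class of $(i,a)$ is $H_i\times D_a^i$. The $\mathscr L$-recurrent case is dual. If $a$ is neither, the $\mathscr R$- and $\mathscr L$-classes of $(i,a)$ are singletons, and so is its $\mathscr D$-class.

**Proof of (b).** Recurrence ensures that $u_g$ exists also for $g=1$. For $x\in H_a^i$ we have $x\circ u_g\ne\bot$, so $\varphi(x,u_g)\in F_i$ and $c$ is defined.

By (a) and simple transitivity, the elements of $\Gamma(H_i\times H_a^i)$ are indexed by $A\times G$: let $\gamma(\alpha,g)$ be the one sending $(i,a)$ to $(i+\alpha,ag)$. Given $(\beta,h)$, choose $m\in F_i$ with $\overline m=\beta-\overline{\varphi(a,u_h)}$. Then $(i,a)(m,u_h)=(i+\beta,ah)$, so $\gamma(\beta,h)$ is right multiplication by $(m,u_h)$. Therefore
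$$(i,a)\gamma(\alpha,g)\gamma(\beta,h)=(i+\alpha,ag)(m,u_h)=(i+\alpha+\beta+c(g,h),\,agh).$$
Thus $\gamma(\alpha,g)\gamma(\beta,h)=\gamma(\alpha+\beta+c(g,h),gh)$. Associativity shows that $c$ is a cocycle, and it is normalised because $c(1,1)=0$.

**Proof of (c).** The equation $(i,a)(j,b)(i,a)=(i,a)$ says that $aba=a$ and
$$i+(i+\varphi(a,b,a))+j=i.$$
A suitable $j$ exists exactly when $i+\varphi(a,b,a)\in F_i$. By Lemma 2, the conditions together say that $H_i$ is a group and $a\circ b\circ a=a$.

**Proof of (d).** The element $(m,e)$ is idempotent exactly when $e^2=e$ and $m+m+\varphi(e,e)=m$. The last equation forces $m,\varphi(e,e)\in F_m$. So $H_m$ is a group, with identity $\varepsilon$ say, and the equation becomes $m+(\varepsilon+\varphi(e,e))=\varepsilon$ in that group. The converse is immediate.

For idempotents $x,y$, we have $xy=x$ if and only if $x\le_{\mathscr L}y$. Let $x=[\varepsilon,e]=(m,e)$ and $y=[\eta,f]=(m',f)$. If $xy=x$, then $ef=e$ and $m'+\varphi(e,f)\in F_\varepsilon$. Conversely, these two conditions give $m\le m'+\varphi(e,f)$, so $x\le_{\mathscr L}y$ by (1). By Lemma 2 they are the conditions stated. When they hold, $yx$ is an idempotent $\mathscr L$-related to $x$. Its first coordinate lies in $H_\varepsilon$ and its second is $fe$, so $yx=[\varepsilon,fe]$.

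**Proof of (e).** By duality it suffices to treat the condition involving $\mathscr R$.

Suppose that every $S_i$ is stable. Let $x=(i,a)$ and $y=(j,b)$, with $xy\mathrel{\mathscr J}x$ and $xy\ne x$. By (a), $i+j+\varphi(a,b)\in H_i$ and $ab\in J_a^i$. Thus $ab=a\circ b$, and stability gives $a\circ b\in R_a^i$. So $a$ is $\mathscr R$-recurrent, and $xy\mathrel{\mathscr R}x$ by (a).

Suppose that $T$ is stable, and let $a,b\in S$ with $a\circ b\in J_a^i$. Then $a$ is $\mathscr J$-recurrent, so $(i,a)(0,b)\mathrel{\mathscr J}(i,a)$ by (a). These elements are therefore $\mathscr R$-related, and $a\circ b\in R_a^i$. ∎

## 3. Arbitrary twistings

Let $\Phi$ be a twisting of a monoid $S$, and let $T=M\times_\Phi^qS$. By Lemma 2 there are only two possibilities for $S_i$.

- If $q\in F_i$, then $S_i$ is $S$ with a zero adjoined.
- If $q\notin F_i$, then $S_i$ is the semigroup $S^\Phi$ in which $a\circ b=ab$ when $\Phi(a,b)=0$, and $a\circ b=\bot$ otherwise.

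In particular, $[\varepsilon,e]$ exists exactly when $e^2=e$ and either $\Phi(e,e)=0$ or $\varepsilon\le q$.

If $f^2=f$ and $ef=e$, the cocycle identity at $(e,f,f)$ gives $\Phi(e,f)=\Phi(f,f)$. By Lemma 2(2), the condition in Theorem 1(d) therefore reduces to $\varepsilon\le\eta$ and $ef=e$. So this part of the description in [1] holds for every twisting. For Green's relations the situation is different.

**Corollary 3.** *Suppose that $\Phi(1,1)=0$.*

1. *A Green equivalence $\mathscr K$ of $T$ is the product of those of $M$ and $S$ if and only if $q$ is a unit or the relations $\mathscr K$ of $S$ and $S^\Phi$ agree on $S$.*
2. *The preorders $\le_{\mathscr R}$ and $\le_{\mathscr L}$ of $T$ are both products if and only if $q$ is a unit or $\Phi$ is tight.*

*Proof.* The cocycle identity gives $\Phi(a,1)=\Phi(1,a)=0$. So every element is recurrent, and (1) holds for equal elements too. The set $F_0$ is the group of units of $M$, and lies in every $F_i$. Part 1 now follows from Theorem 1(a).

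If $q$ is a unit or $\Phi$ is tight, the cocycle term in (1) can be dropped for $\mathscr R$ and $\mathscr L$. Conversely, suppose that $q$ is not a unit and $\le_{\mathscr R}$ is a product. Then $(0,ab)\le_{\mathscr R}(0,a)$. So $ab=ab'$ for some $b'$ such that $\Phi(a,b')q$ is a unit, which forces $\Phi(a,b')=0$. The other half of tightness is dual. ∎

The *rank-based twisting* of [1] is $\Phi(a,b)=n-\operatorname{rank}a-\operatorname{rank}b+\operatorname{rank}ab$.

**Corollary 4.** *Let $S$ be a submonoid of the partition monoid or the partial transformation monoid of degree $n$, with the rank-based twisting and group of units $U$. If $q\notin F_i$, the $\mathscr R$-, $\mathscr L$- and $\mathscr D=\mathscr J$-classes of $(i,a)$ are*
$$H_i\times aU,\qquad H_i\times Ua,\qquad H_i\times UaU.$$

*Proof.* If $sat\mathrel{\mathscr J}a$ in $S$, the two ranks agree, so $\Phi(s,a,t)=(n-\operatorname{rank}s)+(n-\operatorname{rank}t)$. This vanishes exactly when $s,t\in U$. Apply Theorem 1(a). ∎

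**Example.** For tight twistings, stability of $S$ implies that of $T$ [1]. For loose twistings this fails, even when $S$ is a group. Let $S=\langle r,t\mid r^2=1,\ trt=r\rangle$ be the infinite dihedral group. Let $f$ be $0$ on $\{t^k:k\ge0\}$ and $1$ elsewhere. Then $\Phi(x,y)=f(x)+f(y)-f(xy)$ is a twisting. In $S^\Phi$ we have $t\circ r\circ t=r$, so $r\mathrel{\mathscr J}r\circ t$. These elements are not $\mathscr R$-related, since $\Phi(rt,t^{-1})=1$. Hence $\mathbb N\times_\Phi^1S$ is not stable.

### Which Schützenberger groups occur

Use the notation of Theorem 1(b). If $q\notin F_i$, then $\Phi(ag,u_h)=0$ for all $g,h$, so the group is $A\times G$. If $q\in F_i$, then $H=H_a^i$ is the $\mathscr H$-class of $a$ in $S$, and
$$c=C\,\overline q,\qquad\text{where}\quad C(g,h)=\Phi(ag,u_h)-\Phi(a,u_h).$$
The case $M=\mathbb Z$, $q=1$ shows that $C$ is an integer-valued cocycle.

An infinite cyclic subgroup $\langle z\rangle$ of a finitely generated group is *undistorted* if there is $K$ with $|k|\le K\|z^k\|$ for all $k$, where $\|\cdot\|$ is word length.

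**Theorem 5.**

1. *Suppose that $q\in F_i$ and $H$ is finite. For $g\in G$, let $d(g)$ be the order of $g$ in the abelianisation $G^{ab}$, and put*
$$\mu(g)=\frac1{|H|}\sum_{x\in H}\Phi(x,u_g).$$
*Then $d(g)\mu(g)\in\mathbb Z$. The extension $A\times_cG\to G$ splits if and only if $(d(g)\mu(g))\,\overline q\in d(g)A$ for every $g\in G$.*

2. *Let $1\to\langle z\rangle\to\Gamma\to G\to1$ be a central extension, with $z$ of infinite order and $G$ finitely generated. It arises from Theorem 1(b) for some product $\mathbb Z\times_\Phi^1S$ if and only if $\langle z\rangle$ is undistorted in $\Gamma$.*

Thus every central extension of a finite group by $\mathbb Z$ occurs, whereas the Heisenberg extension of $\mathbb Z^2$ never does.

*Proof.* (1) Put $\mu'(g)=\mu(g)-\Phi(a,u_g)$, the average of $C(x,g)$ over $x\in G$. Averaging the cocycle identity at $(x,g,h)$ gives
$$C(g,h)=\mu'(g)+\mu'(h)-\mu'(gh).$$
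So $\mu$ induces a homomorphism $G^{ab}\to\mathbb Q/\mathbb Z$, which proves integrality. Let $\nu:G^{ab}\to[0,1)$ be its lift. As $\mu'-\nu$ is integer-valued on $G$, the cocycle $c$ is cohomologous to the pullback of
$$c'(x,y)=(\nu(x)+\nu(y)-\nu(xy))\,\overline q.$$

The group $B=A\times_{c'}G^{ab}$ is abelian. Our extension splits exactly when $G\to G^{ab}$ lifts to a homomorphism $G\to B$. Any such lift factors through $G^{ab}$. Since $G^{ab}$ is a product of cyclic groups and $B$ is abelian, a lift exists exactly when each $x\in G^{ab}$, of order $d$ say, has a preimage with trivial $d$-th power. Now
$$(\alpha,x)^d=(d\alpha+(d\nu(x))\overline q,\,1),$$
and $d\nu(x)\equiv d\mu(g)\pmod d$ when $g$ maps to $x$. The criterion follows.

(2) Suppose that $\Gamma=\mathbb Z\times_CG$ with $z=(1,1)$. Right multiplication by $(\beta,h)$ adds at least $\beta-\Phi(a,u_h)$ to the first coordinate. So, for a finite symmetric generating set, there is $K$ such that each generator lowers that coordinate by at most $K$. Hence $k\le K\|z^{-k}\|=K\|z^k\|$ for $k\ge0$.

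For the converse we use an extremal section, a device also used by Neumann and Reeves [11]. Take a finite symmetric generating set $X$ of $\Gamma$ and an integer $K$ with $|k|\le K\|z^k\|$. Let $P$ be the submonoid generated by $z$ and $\{xz^K:x\in X\}$. It maps onto $G$.

If $z^k\in P$, then $z^k=wz^{Km+l}$ with $\|w\|\le m$ and $l\ge0$. Thus $Km+l-k\le Km$, and so $k\ge0$. The fibre of $P$ over $g$ is closed under multiplication by $z$. Multiplying it by a fixed element of $P$ over $g^{-1}$ takes it into $\{z^k:k\ge0\}$. So this fibre is $\{z^ks(g):k\ge0\}$ for a unique $s(g)$, and $s(1)=1$.

The equation $s(g)s(h)=z^{\Phi(g,h)}s(gh)$ now defines a twisting of $G$. The map $(k,g)\mapsto z^ks(g)$ is an isomorphism of extensions $\mathbb Z\times_\Phi^1G\to\Gamma$, and at $a=1$ we have $C=\Phi$. ∎

## 4. Partial Brauer and Motzkin monoids

A *diagram* $m\to n$ is a partition of $m$ upper vertices $1,\dots,m$ and $n$ lower vertices $1',\dots,n'$ into blocks of size at most two. A two-element block is a *transversal* if it meets both rows, and a *hook* otherwise. The *rank* is the number of transversals. Their upper and lower endpoints give the sets $\operatorname{dom}a$ and $\operatorname{codom}a$.

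Draw a two-element block as a string, and a singleton as a string ending in a *dot*. The product $ab$ is obtained by stacking $a$ above $b$ and deleting the *floating* components, which are those meeting neither outer row. For $n\ge1$, the diagrams $n\to n$ form $\mathcal{PB}_n$, and the planar ones form $\mathcal M_n$. The reflection $a\mapsto a^*$ exchanging the rows reverses products and satisfies $aa^*a=a$.

We use these standard facts (see [7] and [1, §2.2]). In both monoids, $a\mathrel{\mathscr R}b$ exactly when $a$ and $b$ have the same upper non-transversal blocks, and dually for $\mathscr L$. Also $c\le_{\mathscr J}a$ exactly when $\operatorname{rank}c\le\operatorname{rank}a$. The maximal subgroups in rank $r$ are symmetric groups $\mathrm{Sym}_r$ in $\mathcal{PB}_n$, and trivial in $\mathcal M_n$. Finally, $c\le_{\mathscr R}a$ exactly when every upper non-transversal block of $a$ is a block of $c$, since this condition gives $c=aa^*c$.

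A floating component is either a loop or a path between two dots. Let $\lambda(a,b)$ and $\pi(a,b)$ count these two kinds. Both satisfy the cocycle identity, as one sees by counting in a stack of three diagrams. The *canonical twisting* is $\Phi=\lambda+\pi$.

Let $u(a)$ and $l(a)$ be the numbers of upper and lower singletons, and put $\sigma=u+l$. Each singleton of $ab$ accounts for one dot of the stack, and each floating path for two. Hence
$$\sigma(a)+\sigma(b)=\sigma(ab)+2\pi(a,b).\tag{2}$$

We attach to a diagram its *lower type*, and dually its *upper type*.

- In $\mathcal{PB}_n$, the lower type of $a$ is $(\operatorname{rank}a,\,l(a))$.
- In $\mathcal M_n$, read the lower row as a word, with $|$ for a transversal, $\bullet$ for a singleton, and matching parentheses for a hook. The lower type is obtained by repeatedly deleting factors $()$. The result is unique, because such factors cannot overlap.

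A planar diagram is determined by its upper and lower words.

In this section $\varphi=\lambda p+\pi q$ with $p,q\in M$ arbitrary, and $T=M\times_\varphi S$. The canonical twisted product is the case $p=q$. Every element is recurrent.

**Theorem 6.** *Let $S$ be $\mathcal{PB}_n$ or $\mathcal M_n$.*

1. *If $q\in F_i$, each Green class of $(i,a)$ is the product of $H_i$ and the corresponding class of $a$ in $S$.*
2. *If $q\notin F_i$, then $(i,a)\mathrel{\mathscr K}(j,b)$ if and only if $j\in H_i$ and the following condition holds.*

| $\mathscr K$ | Condition on $a$ and $b$ |
|---|---|
| $\mathscr R$ | $a\mathrel{\mathscr R}b$, and their lower types agree |
| $\mathscr L$ | $a\mathrel{\mathscr L}b$, and their upper types agree |
| $\mathscr H$ | $a\mathrel{\mathscr H}b$ |
| $\mathscr D=\mathscr J$ | their upper types agree and their lower types agree |

3. *The Schützenberger group at $(i,a)$ is $\Gamma(H_i)\times\mathrm{Sym}_{\operatorname{rank}a}$ for $\mathcal{PB}_n$, and $\Gamma(H_i)$ for $\mathcal M_n$.*
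4. *The element $(i,a)$ is regular if and only if $H_i$ is a group and at least one of the following holds: $q\in F_i$; or $\sigma(a)=0$ and $\operatorname{rank}a>0$; or $\sigma(a)=0$ and $p\in F_i$.*

For $\mathcal M_n$ we leave the preorders in the form (1). For $\mathcal{PB}_n$ they have a closed form. Write $x^+=\max(x,0)$.

**Theorem 7.** *For $a,c\in\mathcal{PB}_n$, put $d=\operatorname{rank}a-\operatorname{rank}c$, $\Delta_u=u(a)-u(c)$ and $\Delta_l=l(a)-l(c)$. For $\mathscr K\in\{\mathscr R,\mathscr L\}$,*
$$(i,c)\le_{\mathscr K}(j,a)\iff c\le_{\mathscr K}a\ \text{ and }\ i\le j+\tfrac12(\Delta_u+\Delta_l)^+q.$$
*Moreover,*
$$(i,c)\le_{\mathscr J}(j,a)\iff d\ge0\ \text{ and }\ i\le j+\tfrac12\max\{0,\ \Delta_u+\Delta_l,\ \Delta_u-d,\ \Delta_l-d\}\,q.$$

The coefficients of $q$ are integers, since $\Delta_u\equiv\Delta_l\equiv d\pmod2$. The proofs rest on one lemma for each monoid.

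**Lemma 8.** *Let $c\le_{\mathscr R}a$ in $\mathcal{PB}_n$. Every solution of $ax=c$ satisfies $2\pi(a,x)\ge(\sigma(a)-\sigma(c))^+$. Some solution attains equality and has $\lambda(a,x)=0$.*

*Proof.* The inequality follows from (2), and equality holds if $\pi(a,x)=0$ or $\sigma(x)=0$. Choose a solution $x$ for which $(\pi(a,x),\lambda(a,x))$ is lexicographically least.

Suppose that there is a floating path $P$ and that $\sigma(x)>0$. Since $\sigma(x)$ is even, we can choose two dots of $x$, including all the dots of $x$ that lie on $P$.

If one of the chosen dots lies on $P$, fuse the two: replace the two singletons by a single block. Then $P$ either becomes a loop, or is attached to the dotted end of another component, which still ends in a dot.

Otherwise both ends of $P$ are dots of $a$, so $P$ contains an upper hook $\{y,z\}$ of $x$. Let $\{v\}$ and $\{w\}$ be the chosen singletons. Replace these three blocks by $\{y,v\}$ and $\{z,w\}$. This cuts $P$ in two and attaches the halves at the chosen dots.

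In both cases $ax$ is unchanged and $\pi$ drops by one, a contradiction. So $x$ attains equality.

If there is a loop, cut one of its hooks belonging to $x$, and cut the string of $x$ at $1'$. Reconnect the ends so that this string runs through the former loop. This preserves $ax$ and $\pi$ and lowers $\lambda$, again a contradiction. ∎

**Lemma 9.** *For $a\mathrel{\mathscr R}b$ in $\mathcal M_n$, the following are equivalent.*

1. *The lower types of $a$ and $b$ agree.*
2. *There are $x,y\in\mathcal M_n$ with $ax=b$, $by=a$ and $\Phi(a,x)=\Phi(b,y)=0$.*
3. *There are $x,y\in\mathcal M_n$ with $ax=b$, $by=a$ and $\pi(a,x)=\pi(b,y)=0$.*

*Proof.* Call a planar diagram without singletons a *TL diagram*. These are closed under products.

Let $v:n\to m+2$ be planar, and obtain $w:n\to m$ by deleting a factor $()$ from its lower word. Then $v=wz$ with $\Phi(w,z)=0$, where $z:m\to m+2$ consists of that hook and $m$ transversals. There is a TL diagram $z':m+2\to m$ for which $zz'$ is the identity, and so $w=vz'$. If $m\ge1$, place the upper hook of $z'$ one position to the side of the hook of $z$. Then $\Phi(z,z')=0$, and the cocycle identity gives $\Phi(v,z')=0$.

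(1)⇒(2). Reduce the lower words of $a$ and $b$ to their common type, stopping at $()$ if that type is empty. The two resulting diagrams coincide. Compose the reductions of $a$ with the expansions leading to $b$. No step creates a floating component, so the cocycle identity gives $ax=b$ with $\Phi(a,x)=0$. Obtain $y$ in the same way.

(2)⇒(3) is clear.

(3)⇒(1). By equation (2), $\sigma(b)=\sigma(a)+\sigma(x)$ and $\sigma(a)=\sigma(b)+\sigma(y)$. So $x$ and $y$ are TL diagrams. Let $a_0:n\to m$ and $b_0:n\to m'$ be obtained by fully reducing the lower words. Composing $x$ with the expansions and reductions gives $b_0=a_0x_0$ for a TL diagram $x_0:m\to m'$.

If $x_0$ had a lower hook, an innermost one would join adjacent vertices. It would also be a hook of $b_0$, which is impossible. So $x_0$ has no lower hook, and $m'\le m$. By symmetry $m=m'$. Hence $x_0$ is the identity, and $a_0=b_0$. ∎

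**Proof of Theorem 6.** We apply Theorem 1 throughout. Since $S_i$ is finite, $\mathscr D=\mathscr J$ in $S_i$.

(1) Let $a\mathrel{\mathscr R}b$. Define $x$ as follows. Whenever $\{v,y'\}\in a$ and $\{v,z'\}\in b$ are transversals, give $x$ the transversal $\{y,z'\}$. Give it also the lower non-transversals of $b$, and make its other upper vertices singletons. Then $x\in S$, $ax=b$ and $\lambda(a,x)=0$, so $a\circ x=b$. Thus $S_i$ and $S$ have the same $\mathscr R$-classes on $S$. The same holds for $\mathscr L$ by duality, and hence for the other equivalences.

(2) Here $a\circ x\ne\bot$ requires $\pi(a,x)=0$, and is guaranteed by $\Phi(a,x)=0$. The $\mathscr R$ row therefore follows from Lemmas 8 and 9, and the $\mathscr L$ row is dual. Elements that are $\mathscr H$-related in $S$ have the same types, which gives the $\mathscr H$ row. Both types are constant on $\mathscr R$- and $\mathscr L$-classes of $S_i$. Conversely, if both types of $a$ and $b$ agree, then so do their ranks. Any $c$ with $a\mathrel{\mathscr R}c\mathrel{\mathscr L}b$ in $S$ then satisfies the same relations in $S_i$.

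(3) By (1) and (2), $H_a^i$ is the $\mathscr H$-class of $a$ in $S$. Its Schützenberger group in $S_i$ is a transitive subgroup of the one in $S$, so the two coincide. The value $\varphi(x,y)$ depends on $x$ only through its lower non-transversals. Hence $c=0$ in Theorem 1(b).

(4) We must decide when $D_a^i$ contains an idempotent of $S_i$. If $q\in F_i$, a partial identity of the same rank will do.

Let $q\notin F_i$. If $e\circ e=e\in D_a^i$, then equation (2) gives $\sigma(e)=0$, so $\sigma(a)=0$. If the rank is $0$, then $\lambda(e,e)>0$, so $p\in F_i$.

Conversely, the singleton-free diagrams of rank $r$ form one $\mathscr D$-class of $S_i$. If $r=0$ and $p\in F_i$, each of them is idempotent in $S_i$. If $r>0$, take the planar diagram $e$ with upper word $|^r()\cdots()$ and lower word $|^{r-1}()\cdots()|$. It satisfies $e^2=e$ and $\Phi(e,e)=0$. ∎

**Proof of Theorem 7.** The first formula follows from (1), Lemma 8 and its dual.

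For the second, let $c=yax$ and $b=ax$, and put
$$\theta=(u(b)-u(a))-(l(c)-l(b)).$$
Since $c\le_{\mathscr L}b\le_{\mathscr R}a$, both bracketed terms lie in $[0,d]$. So $|\theta|\le d$. We have $\sigma(a)-\sigma(b)=\Delta_l-\theta$ and $\sigma(b)-\sigma(c)=\Delta_u+\theta$. Lemma 8 and its dual give
$$2\pi(y,a,x)\ge(\Delta_l-\theta)^++(\Delta_u+\theta)^+=\max\{0,\ \Delta_u+\Delta_l,\ \Delta_u+\theta,\ \Delta_l-\theta\}.\tag{3}$$
This is at least the maximum in the theorem. It remains to attain that maximum with no loops when $d\ge0$.

By reflection, assume that $\Delta_l\ge\Delta_u$. Take $\theta=\min(d,|\Delta_l|)$, so that $\theta\equiv d\pmod2$. Give $b$ the upper non-transversals of $a$ and the lower non-transversals of $c$. Use $d$ vertices of $\operatorname{dom}a$ to form $\theta$ further upper singletons and $(d-\theta)/2$ further upper hooks. Join the remaining vertices by transversals.

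Then $c\mathrel{\mathscr L}b\le_{\mathscr R}a$. Lemma 8 and its dual supply $x,y$ with no loops and with equality in (3). If $\Delta_l\ge0$, then $\Delta_l-\theta=(\Delta_l-d)^+$ and $\Delta_u+\theta\le\Delta_u+\Delta_l$. If $\Delta_l<0$, the maximum in (3) is $0$. In both cases the bound is attained, and (1) completes the proof. ∎

## 5. The idempotent-generated submonoids

Write $\mathbb E(T)$ for the subsemigroup generated by the idempotents of $T$. Let $\mathcal B_n\subseteq\mathcal{PB}_n$ and $\mathcal{TL}_n\subseteq\mathcal M_n$ be the Brauer and Temperley–Lieb monoids, which consist of the singleton-free diagrams.

For $X\subseteq\{1,\dots,n\}$, the *partial identity* $\mathrm{id}_X$ has blocks $\{x,x'\}$ for $x\in X$, and singletons elsewhere. Following [7], call $X$ *cosparse* if its complement contains no two consecutive integers. Put
$$W(\mathcal{PB}_n)=\{a\in\mathcal{PB}_n:\operatorname{rank}a\le n-2\},$$
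$$W(\mathcal M_n)=\{a\in\mathcal M_n:\text{neither }\operatorname{dom}a\text{ nor }\operatorname{codom}a\text{ is cosparse}\}.$$

**Theorem 10.** *Let $\Phi$ be the canonical twisting.*

1. *We have $\mathbb E(\mathbb N\times_\Phi^1\mathcal{PB}_n)=\mathbb E(\mathbb N\times_\Phi^1\mathcal B_n)$ and $\mathbb E(\mathbb N\times_\Phi^1\mathcal M_n)=\mathbb E(\mathbb N\times_\Phi^1\mathcal{TL}_n)$.*
2. *For $S=\mathcal{PB}_n$ or $\mathcal M_n$,*
$$\mathbb E(\mathbb Z\times_\Phi^1S)=(\mathbb Z\times W(S))\ \cup\ \{(|X|-n,\mathrm{id}_X):X\subseteq\{1,\dots,n\}\}.$$

Dolinka and East determined the right-hand sides in part 1. For $n\ge3$ the first is $\{(0,1)\}\cup(\mathbb N\times(\mathcal B_n\setminus\mathrm{Sym}_n))$ [5, Theorem 3.23]. The second is the main result of [6].

*Proof.* (1) An idempotent over $\mathbb N$ has the form $(0,e)$ with $e^2=e$ and $\Phi(e,e)=0$. Equation (2) then gives $\sigma(e)=0$, so the idempotents themselves coincide (compare [13]).

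(2) The idempotents over $\mathbb Z$ are $\hat e=(-\Phi(e,e),e)$ with $e^2=e$. So $E=\mathbb E(\mathbb Z\times_\Phi^1S)$ projects onto $\mathbb E(S)$.

*Step 1: $W(S)\subseteq\mathbb E(S)$.* The untwisted monoids $\mathbb E(S)$ were determined in [7, Theorems 3.18 and 4.17]. We include the short argument needed here. If $b$ contains all the transversals of $a$, then $a=(aa^*)b(a^*a)$, and the outer factors are idempotent. It therefore suffices to find such a $b$ in $\mathbb E(S)$.

For $\mathcal{PB}_n$, take $b\in\mathcal B_n$ of rank $n-2$. Every non-unit of $\mathcal B_n$ is a product of idempotents [10].

For $\mathcal M_n$, take $b=o(\operatorname{dom}a,\operatorname{codom}a)$, where $o(X,Y)$ is the planar hook-free diagram with domain $X$ and codomain $Y$. Suppose that $y\ge x+2$, $X\cap[x,y]=\{y\}$ and $Y=(X\setminus\{y\})\cup\{x\}$. Let $e$ be the identity outside $[x,y]$, with blocks
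$$\{x,x+1\},\qquad\{y,x'\},\qquad\{(x+1)',y'\},$$
and singletons elsewhere. Then $e$ is a planar idempotent, and $o(X,Y)=\mathrm{id}_X\,e\,\mathrm{id}_Y$. By reflection, $o(Y,X)\in\mathbb E(S)$ too.

So a member of $X$ may jump, in either direction, across two or more consecutive non-members. Starting with a non-cosparse set of size $r$, move a gap of length at least two to the right end, and then to the left end. It absorbs all the other gaps, leaving $\{n-r+1,\dots,n\}$. The moves are reversible, so $b\in\mathbb E(S)$.

*Step 2: $\mathbb Z\times W(S)\subseteq E$.* Let $a\in W(S)$. Choose $j<k$ outside $\operatorname{codom}a$, with $k=j+1$ in the Motzkin case. For $\alpha,\beta\in\{h,s\}$, let $e_{\alpha\beta}$ be the identity outside $\{j,k\}$. At these two positions give it a hook ($h$) or two singletons ($s$), according to $\alpha$ in the upper row and $\beta$ in the lower row.

Then $e_{\alpha\beta}e_{\gamma\delta}=e_{\alpha\delta}$. The value of $\Phi$ on this pair is $2$ if $\beta=\gamma=s$, and $1$ otherwise. Hence
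$$\hat e_{sh}\hat e_{hs}=(-1,e_{ss}),\qquad \hat e_{ss}\hat e_{hh}\hat e_{ss}=(-3,e_{ss}).$$
The map $(m,e_{ss})\mapsto m+2$ is an isomorphism $\mathbb Z\times\{e_{ss}\}\to\mathbb Z$, and it sends these two elements to $\pm1$. So $\mathbb Z\times\{e_{ss}\}\subseteq E$.

Now $a=a\,e_{ss}\,(a^*a)$, and both $a$ and $a^*a$ have preimages in $E$. Varying the first coordinate of the middle factor gives $\mathbb Z\times\{a\}\subseteq E$.

*Step 3: if $a=e_1\cdots e_k\notin W(S)$ with each $e_j$ idempotent, then each $e_j$ is a partial identity.* In $\mathcal{PB}_n$, each factor has rank at least $n-1$. So it has no hooks, and is an idempotent partial bijection.

In $\mathcal M_n$, assume by reflection that $\operatorname{dom}a$ is cosparse. Then so is $X=\operatorname{dom}e_1\supseteq\operatorname{dom}a$. By planarity, an upper hook with left end $x$ excludes both $x$ and $x+1$ from the domain. So $e_1$ has no upper hook. Since $e_1^2$ has the same rank as $e_1$, it follows that $\operatorname{codom}e_1=X$. Then $e_1$ has no lower hook either, and $e_1=\mathrm{id}_X$. Consequently $\operatorname{dom}a\subseteq\operatorname{dom}(e_2\cdots e_k)$, and induction on $k$ proves the claim.

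Finally, $\Phi(\mathrm{id}_X,\mathrm{id}_Y)=n-|X\cup Y|$. Thus $\widehat{\mathrm{id}_X}=(|X|-n,\mathrm{id}_X)$ and $\widehat{\mathrm{id}_X}\,\widehat{\mathrm{id}_Y}=\widehat{\mathrm{id}_{X\cap Y}}$. Together with Steps 2 and 3, this proves the formula. ∎

The two cases $\mathbb N$ and $\mathbb Z$ determine all others.

**Proposition 11.** *For any twisting $\Phi$ of any monoid $S$, the semigroup $\mathbb E(M\times_\Phi^qS)$ consists of the following elements, where $\varepsilon$ ranges over the idempotents of $M$:*

- *$(\varepsilon+kq,a)$, with $(k,a)\in\mathbb E(\mathbb N\times_\Phi^1S)$;*
- *$(k(\varepsilon+q),a)$, with $\varepsilon\le q$ and $(k,a)\in\mathbb E(\mathbb Z\times_\Phi^1S)$, the multiple being taken in the group $H_\varepsilon$.*

*Proof.* For fixed $\varepsilon$, each formula defines a semigroup homomorphism into $M\times_\Phi^qS$. So the listed elements are products of idempotents.

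Conversely, consider a product of idempotents $[\varepsilon_j,e_j]=(m_j,e_j)$, and put $\varepsilon=\sum\varepsilon_j$. If every $\Phi(e_j,e_j)$ is $0$, then $m_j=\varepsilon_j$. The product is then the image of $\prod(0,e_j)$ under the first homomorphism.

Otherwise some $\varepsilon_j\le q$, so $\varepsilon\le q$. Since $m_j+\varepsilon_j=m_j$, replacing every $m_j$ by $m_j+\varepsilon$ leaves the product unchanged. In $H_\varepsilon$ we have $m_j+\varepsilon=-\Phi(e_j,e_j)(\varepsilon+q)$. So the product is the image of $\prod(-\Phi(e_j,e_j),e_j)$ under the second homomorphism. ∎
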